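# Homotopy groups of Higgs moduli spaces without wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of the two theorems of Bradlow, García-Prada and Gothen on the homotopy groups of moduli spaces of GL(n,ℂ)- and U(p,q)-Higgs bundles. We compare stable triples directly with injective triples, so that no stability parameter is varied. The proof also solves the extension problem left open for π₂, and corrects the value of π₂ when |p−q| = 1.

## 1. Results

Let $X$ be a compact Riemann surface of genus $g\ge3$, with canonical bundle $K$. Let $\mathcal M(n,d)$ be the moduli space of polystable Higgs bundles $(E,\Phi)$ of rank $n$ and degree $d$.

A U(p,q)-Higgs bundle has $E=V\oplus W$, and $\Phi$ consists of maps $\beta:W\to V\otimes K$ and $\gamma:V\to W\otimes K$. Let $\mathcal M(p,q,a,b)$ be the moduli space in which $V,W$ have ranks $p,q\ge1$ and degrees $a,b$. Nonabelian Hodge theory identifies these spaces with moduli spaces of surface group representations.

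**Theorem A.** *Let $n>1$ and $\gcd(n,d)=1$, and let $\mathcal G$ be the unitary gauge group in rank $n$ and degree $d$. Then $\mathcal M=\mathcal M(n,d)$ is connected, and*
$$\pi_1\mathcal M\cong H_1(X,\mathbb Z),\qquad \pi_2\mathcal M\cong\mathbb Z,\qquad \pi_i\mathcal M\cong\pi_{i-1}\mathcal G\quad\text{for }2<i\le2(g-1)(n-1)-2.$$

Now let $p\ne q$ and $\gcd(p+q,a+b)=1$. The Toledo invariant $\tau=2(qa-pb)/(p+q)$ is then nonzero. Exchanging $V$ with $W$ and dualising are isomorphisms of moduli spaces, and each reverses the sign of $\tau$. So we assume throughout that $p>q$ and $\tau<0$. Put
$$\mu=\frac{a+b}{p+q},\qquad e=a-b+p(2g-2),\qquad \delta=q(2g-2)-|\tau|.$$
Then
$$\mu(V)<\mu<\mu(W),\qquad \delta=a-b+q(2g-2)-(p-q)\mu\notin\mathbb Z. \tag{1}$$
The moduli space is empty if $\delta<0$. This is the Milnor–Wood inequality, and it also follows from our proof. Define $Q(r,k)=\mathbb Z\oplus\mathbb Z/\gcd(r,k)$ for $r>1$, and $Q(1,k)=0$.

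**Theorem B.** *Let $\delta>0$. Then $\mathcal M=\mathcal M(p,q,a,b)$ is nonempty and connected, and $\pi_1\mathcal M\cong H_1(X,\mathbb Z)^{\oplus2}$. There is an exact sequence*
$$0\to\mathbb Z\to P\to Q(q,b)\oplus Q(p-q,e)\to0 \tag{2}$$
*with $P$ free abelian, and*
$$\pi_2\mathcal M\cong\begin{cases}P\oplus\mathbb Z&\text{if }p-q=1\text{ and }\delta>1,\\ P&\text{otherwise.}\end{cases}$$

### Previous work

Apart from the changes listed below, these are Theorems 4.4 and 4.22 of Bradlow, García-Prada and Gothen [BGG]. The two symmetries above reduce the four cases of their Theorem 4.22 to ours. Their proof has four stages:

- Bott–Morse theory on the space of solutions of Hitchin's equations, with the classification of local minima in [BGG1];
- moduli spaces of $\alpha$-stable triples, with estimates for the flip loci at each wall [BGG2];
- a description of the last chamber by a projective fibration, with a further estimate for strictly semistable bundles;
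- the theorem of Daskalopoulos and Uhlenbeck on homotopy groups of moduli of stable bundles [DU].

I know of no other proof of the two theorems. Chakraborty and Paul [CP] compute $\pi_1$ for complex reductive groups from a codimension estimate of Faltings. The later proof of connectedness for U(p,q) in [BGGH] still uses wall-crossing.

### What is new

1. **The proof.** One tangent-space estimate, Lemma 3, replaces the wall-crossing and the analysis of the last chamber. We need neither Hitchin's equations, nor the classification of minima, nor the theorem of [DU]. All the codimension estimates are proved here.
2. **The extension problem.** In general [BGG] determines $\pi_2$ only up to extension. We show that it is free abelian.
3. **A correction.** In [BGG], $\pi_2\mathcal M$ is always the middle term of (2). When $p-q=1$ and $\delta>1$ this is false, since the rank is larger by one. Section 6 includes an independent check. Every other assertion of the two theorems is proved as stated there, for nonempty moduli spaces.

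Several ideas are borrowed. Section 3 is a shortened algebraic form of the Morse argument of [H, BGG], and its rank count for GL(n,ℂ) is that of [BGG]. The deformation complex of triples is taken from [BGG2]. Stacks of injective maps, stratified by saturation, appear in [GHS]. The use of general position follows [DU].

## 2. Standard facts and a degree bound

Dimensions are complex. We use the following foundational facts.

**(F1)** [H, Ni, S, BR] If $\gcd(n,d)=1$, semistability equals stability, which is an open condition. Stable objects have only scalar automorphisms. The space $\mathcal M(n,d)$ is smooth and quasi-projective, with tangent spaces $\mathbb H^1(\operatorname{ad}\Phi:\mathcal End\,E\to\mathcal End\,E\otimes K)$. Under the $\mathbb C^*$-action $\Phi\mapsto t\Phi$, every point has a limit as $t\to0$. A fixed point has the form $E=E_1\oplus\dots\oplus E_m$, with $\Phi$ given by nonzero maps $E_i\to E_{i+1}\otimes K$.

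**(F2)** [BB] Let $\mathbb C^*$ act on a smooth quasi-projective variety, and let $F$ be a component of the fixed locus. The points whose limit as $t\to0$ lies in $F$ form a locally closed subvariety. Its codimension is the dimension of the negative-weight part of the tangent space at any point of $F$.

**(F3)** Algebraic stacks over $\mathbb C$ have functorial homotopy types, given for quotient stacks by the Borel construction [No]. Our stacks are increasing unions of open quotients of smooth varieties, so general position and the Thom isomorphism hold as for manifolds. In particular, an open inclusion whose complement has codimension at least $c$ is bijective on $\pi_i$ for $i\le2c-2$, and surjective for $i=2c-1$.

**(F4)** [AB] The stack $\mathsf{Bun}_{r,k}$ of bundles of rank $r$ and degree $k$ has the homotopy type of $B\mathcal G\simeq\operatorname{Map}_k(X,BU(r))$. Indeed, it is the quotient of the affine space of $\bar\partial$-operators by the complex gauge group.

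For a two-term complex $\partial:C^0\to C^1$ of coherent sheaves on $X$, the hypercohomology spectral sequence gives
$$\dim\mathbb H^1=h^1(\ker\partial)+h^0(\operatorname{coker}\partial),\qquad \mathbb H^2=H^1(\operatorname{coker}\partial). \tag{3}$$

Write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder–Narasimhan slopes of a Higgs bundle.

**Lemma 1.** *Let $E',E''$ be Higgs bundles with $\mu_{\min}(E')\ge\mu_{\max}(E'')$. If the local sections of a coherent subsheaf $A\subset\mathcal Hom(E',E'')$ commute with the Higgs fields, then $h^1(A)\ge(g-1)\operatorname{rk}A$.*

*Proof.* By Riemann–Roch it suffices to show that $\deg A\le0$. We use the usual covering argument (compare [L, §6.4]).

Suppose $\deg A>0$. On the variety of lines in $A$, the bundle $\mathcal O(1)$ has top self-intersection $-\deg A<0$. By Kleiman's theorem [L, 1.4.9], it has negative degree on some curve, and this curve cannot lie in a fibre. So there are a finite Galois cover $f$ of $X$, possibly ramified, and a line bundle $L\subset f^*A$ of positive degree.

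This gives a nonzero map $L\otimes f^*E'\to f^*E''$ commuting with the $f^*K$-valued Higgs fields. Harder–Narasimhan filtrations of pullbacks are Galois invariant and hence descend, so $f^*$ multiplies $\mu_{\min}$ and $\mu_{\max}$ by $\deg f$. Thus $\mu_{\min}(L\otimes f^*E')>\mu_{\max}(f^*E'')$, which forces the map to vanish. ∎

## 3. Scaling the Higgs field

We treat the two theorems together, using this notation.

| Case | $\mathcal M$ | $\mathcal N\subset\mathcal M$ | $c$ |
|---|---|---|---|
| A | $\mathcal M(n,d)$ | $\{\Phi=0\}$ | $(g-1)(n-1)$ |
| B | $\mathcal M(p,q,a,b)$ | $\{\gamma=0\}$ | $g-1$ |

In both cases $c\ge2$.

A U(p,q)-structure on a Higgs bundle is an involution of $E$ that anticommutes with $\Phi$. It preserves the Harder–Narasimhan filtration, so semistability is the same with or without this structure. On a stable Higgs bundle, an isomorphism $(E,\Phi)\cong(E,-\Phi)$ can be rescaled to an involution, uniquely up to sign. The condition $p>q$ fixes the sign. Hence $\mathcal M(p,q,a,b)$ is a union of components of the fixed locus of $-1\in\mathbb C^*$ in $\mathcal M(p+q,a+b)$. In particular, it is smooth and contains the limits of its orbits.

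**Proposition 2.** *The inclusion $\mathcal N\subset\mathcal M$ is bijective on $\pi_i$ for $i\le2c-2$.*

*Proof.* Let $\Omega\subset\mathcal M$ be the open set of objects that remain stable when $\Phi$ (case A) or $\gamma$ (case B) is set to zero. Scaling that field deformation retracts $\Omega$ onto $\mathcal N$. The complement of $\Omega$ is closed and $\mathbb C^*$-invariant, so the limits of its points lie outside $\mathcal N$. By (F2) and (F3), it suffices to find $c$ tangent directions of negative weight at each fixed point $E_1\oplus\dots\oplus E_m$ outside $\mathcal N$.

Put $U_k=\bigoplus_i\mathcal Hom(E_i,E_{i+k})$. The tangent directions of weight $-k$ form the space $\mathbb H^1(U_k\to U_{k+1}\otimes K)$. All $k$ are allowed in case A, and exactly the even $k$ in case B. Let $A_k\subset U_k$ be the kernel of $\operatorname{ad}\Phi$. By (3) and Lemma 1, this weight space has dimension at least $(g-1)\operatorname{rk}A_k$.

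In case A we have $m\ge2$. With $r_i=\operatorname{rk}E_i$,
$$\sum_{k\ge1}\operatorname{rk}A_k\ge\sum_{k\ge1}(\operatorname{rk}U_k-\operatorname{rk}U_{k+1})=\sum_{i<m}r_ir_{i+1}\ge\sum_{i<m}(r_i+r_{i+1}-1)\ge n-1.$$

In case B, the bundles $V$ and $W$ are the sums of the odd and of the even $E_i$, in some order. If $m=2$, stability and (1) force $E_2=V$, so the point lies in $\mathcal N$. Hence $m\ge3$, and it suffices to show that $A_2\ne0$. If $\Phi^2\ne0$, then $\Phi^2$ is a nonzero section of $A_2\otimes K^2$. If $\Phi^2=0$, then $E_3\cap\ker\Phi\ne0$ because $\Phi(E_2)\ne0$, and $A_2$ contains $\mathcal Hom(E_1,E_3\cap\ker\Phi)$. ∎

## 4. Stable triples and injective triples

A *triple* is $T=(V,W,\beta)$ with $\beta:W\to V\otimes K$, regarded as a Higgs bundle with $\gamma=0$. It is *stable* if all proper nonzero subtriples have smaller slope. It is *injective* if $\beta$ is injective as a map of sheaves. We allow $V$ or $W$ to be zero. In case A we take $W=0$, so that in both cases $\mathcal N$ is the moduli space of stable triples.

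Write $N=\ker\beta$. Let $I\otimes K\subset V\otimes K$ be the saturation of $\beta(W)$, and put $R=V/I$. Then $(0,N)$ is a subtriple of $T$, and $(R,0)$ is a quotient triple. Primes indicate the same objects for other triples.

### Deformations

Let $\operatorname{Ext}^i(T',T'')$ be the hypercohomology of the complex
$$\partial:\mathcal Hom(V',V'')\oplus\mathcal Hom(W',W'')\to\mathcal Hom(W',V'')\otimes K,\qquad \partial(u,v)=\beta''v-u\beta'.$$
These groups have long exact sequences in each variable. As usual, $\operatorname{Ext}^1(T,T)$ is the space of first-order deformations of $T$, and obstructions lie in $\operatorname{Ext}^2(T,T)$.

Restriction and projection give a surjection $\operatorname{coker}\partial\to\mathcal Hom(N',R'')\otimes K$. By linear algebra it is an isomorphism at the generic point of $X$, so its kernel is torsion. Therefore (3) and Serre duality give
$$\operatorname{Ext}^2(T',T'')=\operatorname{Hom}(R'',N')^*, \tag{4}$$
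$$\dim\operatorname{Ext}^1(T',T'')\ge h^1(\ker\partial)+h^0(\mathcal Hom(N',R'')\otimes K). \tag{5}$$

By (4), $\operatorname{Ext}^2(T,-)=0$ if $T$ is injective. Also $\operatorname{Ext}^2(T,T)=0$ if $T$ is stable. Indeed, the image of a nonzero map $R\to N$ would have slope greater than $\mu(T)$ as a proper quotient of $T$, and less than $\mu(T)$ as a proper subobject.

Fix the ranks and degrees, and let $\mathsf T$ be the open stack of triples with $\operatorname{Ext}^2(T,T)=0$. It is smooth. It contains the stack $\mathsf{St}$ of stable triples and the stack $\mathsf{Inj}$ of injective triples as open substacks.

**Lemma 3.** *Every nonempty locally closed substack $Z\subset\mathsf T$ contains a triple $T$ with the following property. For every exact sequence of triples $0\to T'\to T\to T''\to0$ with $\operatorname{Ext}^2(T,T')=\operatorname{Ext}^2(T'',T'')=0$,*
$$\operatorname{codim}Z\ge\dim\operatorname{Ext}^1(T',T'').$$

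*Proof.* Choose a smooth chart $S\to\mathsf T$ and a smooth irreducible subvariety $S_0\subset S$ that lies over $Z$ and has the same codimension as $Z$. The subtriples of the members of $S_0$ are parametrised by countably many smooth varieties over $S_0$, obtained by stratifying relative Quot schemes. By Sard's theorem, some $s\in S_0$ is a regular value for all of them. Let $T$ be the triple at $s$.

Every subtriple $T'\subset T$ then deforms along every tangent vector to $S_0$. So these vectors are represented by block-triangular cocycles, and are killed by the composite
$$T_sS\to\operatorname{Ext}^1(T,T)\to\operatorname{Ext}^1(T,T'')\to\operatorname{Ext}^1(T',T'').$$
The first arrow is onto because the chart is smooth. The other two are onto by the vanishing hypotheses. ∎

### The comparison stack

In case A, put $\mathsf Y=\mathsf{Inj}=\mathsf{Bun}_{n,d}$.

In case B, let $\mathsf{Inj}_\ell\subset\mathsf{Inj}$ be the reduced locus where $\wedge^q\beta$ has $\ell$ zeros, counted with multiplicity. The number $\ell$ is upper semicontinuous. Put
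$$\mathsf Y=\bigcup_{0\le\ell<\delta}\mathsf{Inj}_\ell,$$
which is open in $\mathsf T$. On $\mathsf{Inj}_\ell$ we have $\deg(I\otimes K)=b+\ell$, so (1) gives $\deg R-(p-q)\mu=\delta-\ell$. Thus
$$\mathsf Y=\{T\text{ injective}:\ \mu(R)>\mu\}. \tag{6}$$

A point of $\mathsf{Inj}_\ell$ consists of a subbundle $I\otimes K\subset V\otimes K$ and a subsheaf $W\subset I\otimes K$ of colength $\ell$. This description holds in families over a reduced base: the zeros of $\wedge^q\beta$ form a relative divisor, and dividing by its equation gives the Plücker coordinates of $I$.

So $\mathsf{Inj}_\ell$ is a relative Quot scheme, smooth of relative dimension $q\ell$, over the stack $\mathsf{Inj}_0$ for the degrees $(a,b+\ell)$. By Riemann–Roch, $\mathsf T$ has pure dimension $(g-1)(p^2+pq+q^2)+qa-pb$. Replacing $b$ by $b+\ell$ lowers this by $p\ell$. Hence $\mathsf{Inj}_\ell$ is smooth, and
$$\operatorname{codim}\mathsf{Inj}_\ell=(p-q)\ell. \tag{7}$$

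**Proposition 4.** *In both cases, $\mathsf{St}\smallsetminus\mathsf Y$ and $\mathsf Y\smallsetminus\mathsf{St}$ have codimension at least $c$ in $\mathsf T$.*

*Proof.* For each locus, if it is nonempty, take the triple $T$ given by Lemma 3.

*The locus $\mathsf{St}\smallsetminus\mathsf Y$.* This arises only in case B. Since $p>q$, we have $R\ne0$, and stability gives $\mu(R)>\mu$. So $N\ne0$ by (6), and stability gives $\mu(N)<\mu$.

Take $T'=(0,N)$. Then $R'=0$ and $T''$ is injective, so both vanishing hypotheses hold by (4). By (5) and Riemann–Roch, the codimension is at least
$$h^0(\mathcal Hom(N,R)\otimes K)\ge\operatorname{rk}N\cdot\operatorname{rk}R\cdot\bigl(\mu(R)-\mu(N)+g-1\bigr)>g-1.$$

*The locus $\mathsf Y\smallsetminus\mathsf{St}$.* By coprimality, $T$ is not semistable. Among its nonzero quotient triples of least slope, choose one of least rank. Call it $T''$, and let $T'$ be the kernel. Then $T''$ is stable, and $\mu(T'')<\mu(T)$. Moreover $\mu_{\min}(T')\ge\mu(T'')$, since otherwise $T$ would have a quotient of still smaller slope.

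The vanishing hypotheses hold because $T$ is injective and $T''$ is stable. By (5) and Lemma 1, the codimension is at least $(g-1)\operatorname{rk}\ker\partial$. Since $N'=0$, the map $\partial$ is generically onto. Writing $(p',q')$ and $(p'',q'')$ for the ranks of $T'$ and $T''$, we get
$$\operatorname{rk}\ker\partial=(p'-q')p''+q'q'',\qquad\text{with }p'\ge q'.$$

In case A this equals $p'p''\ge n-1$, as required. In case B we must show that it is nonzero. If it were zero, there would be two possibilities.

- If $q'=0$, then $p'>0$, so $p''=0$ and $T''=(0,W)$.
- If $q'>0$, then $q''=0$. So $p''>0$ and $p'=q'=q$. Hence $V'=I$ and $T''=(R,0)$.

By (1) and (6), both quotients have slope greater than $\mu$. This contradicts $\mu(T'')<\mu$. ∎

## 5. The homotopy groups

By Proposition 4 and (F3), the inclusions of $\mathsf{St}\cap\mathsf Y$ into $\mathsf{St}$ and into $\mathsf Y$ are bijective on $\pi_i$ for $i\le2c-2$.

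The map $\mathsf{St}\to\mathcal N$ is a fibration with fibre $B\mathbb C^*=K(\mathbb Z,2)$. The generator of $\pi_2$ of the fibre maps to the class $\sigma\in\pi_2\mathsf Y$ defined by the loop of scalar automorphisms. We will see that $\sigma$ has infinite order. The homotopy sequence and Proposition 2 then give
$$\pi_2\mathcal M\cong\pi_2\mathsf Y/\mathbb Z\sigma,\qquad \pi_i\mathcal M\cong\pi_i\mathsf Y\quad(i\ne2,\ 0\le i\le2c-2). \tag{8}$$

We first record the low homotopy groups of the connected stack $\mathsf{Bun}_{r,k}$. For $r\ge2$, the map $BU(r)\to BU$ is 5-connected. So (F4) and Bott periodicity give
$$\pi_1\mathsf{Bun}_{r,k}=K_{\rm top}^{-1}(X)=H^1(X,\mathbb Z),\qquad \pi_2\mathsf{Bun}_{r,k}=K^0_{\rm top}(X)=\mathbb Z^2.$$
The first identification is induced by the determinant map to $\operatorname{Pic}^kX$. The coordinates on $\mathbb Z^2$ are rank and degree. The scalar loop is the clutching function of $E\boxtimes\mathcal O(1)$ on $X\times S^2$, so its class is $[E]=(r,k)$.

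For $r=1$ we have $\mathsf{Bun}_{1,k}\simeq\operatorname{Pic}^kX\times B\mathbb C^*$. So $\pi_1$ is as above, and $\pi_2$ is the subgroup $\mathbb Z(1,k)\subset K^0_{\rm top}(X)$. In all ranks, direct sum of bundles induces addition in K-theory, and
$$\pi_2\mathsf{Bun}_{r,k}\big/\mathbb Z(r,k)\cong Q(r,k). \tag{9}$$

**Proof of Theorem A.** Here $\mathsf Y=\mathsf{Bun}_{n,d}\simeq B\mathcal G$ and $\sigma=(n,d)$. Apply (8) and (9), together with $H^1(X,\mathbb Z)\cong H_1(X,\mathbb Z)$. ∎

**Proof of Theorem B when $p-q\ge2$ or $\delta<1$.** The stack $\mathsf{Inj}_0$ parametrises extensions of vector bundles
$$0\to W\to V\otimes K\to F\to0,$$
where $F$ has rank $p-q$ and degree $e$. Scaling the extension class to zero gives
$$\mathsf{Inj}_0\simeq\mathsf{Bun}_{q,b}\times\mathsf{Bun}_{p-q,e}. \tag{10}$$
So $\mathsf{Inj}_0$ is connected, with fundamental group $H_1(X,\mathbb Z)^{\oplus2}$, and
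$$\sigma=(q,b,p-q,e)\in\pi_2\mathsf{Inj}_0\subset\mathbb Z^4.$$

Put $P=\pi_2\mathsf{Inj}_0/\mathbb Z\sigma$. A common divisor of $q,b,p-q,e$ divides $p$ and $a$, and hence divides both $p+q$ and $a+b$. So $\sigma$ is primitive and $P$ is free. The element $(q,b,0,0)$ has infinite order in $P$. By (9), the quotient by it is $Q(q,b)\oplus Q(p-q,e)$. This proves (2), for all $p>q$.

If $p-q\ge2$ or $\delta<1$, then by (7) the complement of $\mathsf{Inj}_0$ in $\mathsf Y$ is empty or has codimension at least two. Now (F3) and (8) finish the proof. ∎

## 6. The remaining case

**Proof of Theorem B when $p-q=1$ and $\delta>1$.** By (7) and (F3), we may replace $\mathsf Y$ by $\mathsf Y'=\mathsf{Inj}_0\cup\mathsf{Inj}_1$. This stack is connected, and $\mathsf{Inj}_1$ is a smooth divisor in it.

Consider the forgetful map $T\mapsto(W,V\otimes K)$ from $\mathsf Y'$ to $\mathsf{Bun}_{q,b}\times\mathsf{Bun}_{p,b+e}$. Under (10), its restriction to $\mathsf{Inj}_0$ induces $(x,y)\mapsto(x,x+y)$ on $\pi_1$ and $\pi_2$. So $\mathsf{Inj}_0\to\mathsf Y'$ is injective on both groups. It is also onto on $\pi_1$, by (F3). This proves the assertion about $\pi_1\mathcal M$. It also shows that $(\det W,\det V)$ identifies $\pi_1\mathsf Y'$ with the fundamental group of $\operatorname{Pic}^bX\times\operatorname{Pic}^aX$.

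By Section 4, $\mathsf{Inj}_1$ is a $\mathbb P^{q-1}$-bundle over $X\times\mathsf{Inj}_0^+$, where $\mathsf{Inj}_0^+$ is the stack $\mathsf{Inj}_0$ for the degrees $(a,b+1)$. In particular, it is connected. Over a fixed point $x\in X$ we have $\det W=\det(I\otimes K)(-x)$. So (10), applied to $\mathsf{Inj}_0^+$, shows that $\pi_1\mathsf{Inj}_1\to\pi_1\mathsf Y'$ is onto.

In the universal cover of $\mathsf Y'$, the preimage of $\mathsf{Inj}_1$ is therefore connected, and the preimage of $\mathsf{Inj}_0$ is simply connected. The relative Hurewicz theorem and the Thom isomorphism give
$$\pi_2(\mathsf Y',\mathsf{Inj}_0)\cong H_2(\widetilde{\mathsf Y}',\widetilde{\mathsf{Inj}}_0)\cong H_0(\widetilde{\mathsf{Inj}}_1)=\mathbb Z.$$
Hence the sequence
$$0\to\pi_2\mathsf{Inj}_0\to\pi_2\mathsf Y'\to\mathbb Z\to0$$
is exact, and it splits. Dividing by $\sigma$ and using (8), we obtain $\pi_2\mathcal M\cong P\oplus\mathbb Z$. ∎

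**An independent check of the correction.** Take $g=3$ and $(p,q,a,b)=(2,1,0,1)$, so that $\delta=8/3$. Then $\mathcal N$ fibres over $\operatorname{Pic}^0X\times\operatorname{Pic}^1X$. The fibre is Thaddeus's space $M_2$ of rank-two pairs of degree six [T], which is obtained from $\mathbb P^7$ by blowing up $X$ and performing one flip.

This fibre is a smooth projective rational variety with $b_2=2$ (see also [M, Proposition 5.4]). So $\pi_2\mathcal M\cong\pi_2\mathcal N$ has rank two, in agreement with Theorem B. The formula in [BGG] gives $\mathbb Z$.

The discrepancy comes from [BGG, Theorem 4.15], which bounds the codimension of all flip loci below by $g-1$. By (7), the locus $\mathsf{Inj}_1$ has codimension $p-q$ in every genus. For rank-two pairs this divisor is well known [T], [M, Proposition 4.1].

## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983), 523–615.

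[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BR] I. Biswas and S. Ramanan, *An infinitesimal study of the moduli of Hitchin pairs*, J. London Math. Soc. 49 (1994), 219–231.

[BGG] S. B. Bradlow, O. García-Prada and P. B. Gothen, *Homotopy groups of moduli spaces of representations*, Topology 47 (2008), 203–224. Numbering follows arXiv:math/0506444.

[BGG1] S. B. Bradlow, O. García-Prada and P. B. Gothen, *Surface group representations and U(p,q)-Higgs bundles*, J. Differential Geom. 64 (2003), 111–170.

[BGG2] S. B. Bradlow, O. García-Prada and P. B. Gothen, *Moduli spaces of holomorphic triples over compact Riemann surfaces*, Math. Ann. 328 (2004), 299–351.

[BGGH] S. B. Bradlow, O. García-Prada, P. B. Gothen and J. Heinloth, *Irreducibility of moduli of semistable chains and applications to U(p,q)-Higgs bundles*, arXiv:1703.06168.

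[CP] S. Chakraborty and A. Paul, *Picard group and fundamental group of the moduli of Higgs bundles on curves*, arXiv:1808.00304.

[DU] G. Daskalopoulos and K. Uhlenbeck, *An application of transversality to the topology of the moduli space of stable bundles*, Topology 34 (1995), 203–215.

[GHS] O. García-Prada, J. Heinloth and A. Schmitt, *On the motives of moduli of chains and Higgs bundles*, J. Eur. Math. Soc. 16 (2014), 2617–2668.

[H] N. J. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987), 59–126.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[M] V. Muñoz, *Torelli theorem for the moduli spaces of pairs*, arXiv:0806.2527.

[Ni] N. Nitsure, *Moduli space of semistable pairs on a curve*, Proc. London Math. Soc. 62 (1991), 275–300.

[No] B. Noohi, *Homotopy types of topological stacks*, Adv. Math. 230 (2012), 2014–2047.

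[S] C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.

[T] M. Thaddeus, *Stable pairs, linear systems and the Verlinde formula*, Invent. Math. 117 (1994), 317–353.
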